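\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}\def\D{\partial}\def\phi{\varphi}
\def\mm{{\mathcal M}}\def\hh{{\mathcal H}}\def\cc{{\mathcal C}}
\def\norm#1{\Vert#1\Vert}
\def\Hess{\operatorname{Hess}}\def\Id{\mathrm{Id}}
\def\rhoinf{\rho_\infty}\def\muinf{\mu_\infty}

\title{Velocity reversal and exponential time decay for the linear relaxation Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H\'erau's theorem on the exponential return to equilibrium for the linear relaxation Boltzmann equation in a confining potential. Reversing the velocities turns the squared norm of the solution at time $t$ into a linear function of the solution at time $2t$, up to an error controlled by the dissipation. The decay then follows from a stationary inequality, obtained by testing against functions linear in the velocity. No modified norm, space-time inequality or Gearhart--Pr\"uss theorem is used. The rate is explicit and independent of the dimension, and the Hessian of the potential need only be bounded from below.
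\end{abstract}

\section{Introduction}

The subject of this note is the large time behavior of the kinetic equation
\begin{equation}\label{LIB}
\left\{\begin{array}{l}
\D_t f+v\cdot\D_x f-\D_xV(x)\cdot\D_v f=\gamma(\rho\muinf-f),\qquad \rho=\int f\,dv,\\
f|_{t=0}=f_0,
\end{array}\right.
\end{equation}
where $x,v\in\R^d$ and $\muinf(v)=(2\pi)^{-d/2}e^{-v^2/2}$. Particles move in the potential $V$, and their velocities are redrawn from $\muinf$ at a fixed rate $\gamma>0$. Throughout, the potential satisfies
\begin{equation}\label{hypV}
V\in\cc^\infty(\R^d),\qquad e^{-V}\in L^1,\qquad \Hess V\geq-\kappa\,\Id\quad\text{for some }\kappa\geq0 .
\end{equation}
The equilibrium and the norm of the associated Hilbert space $B^2$ are
$$
\mm(x,v)=\rhoinf(x)\muinf(v),\qquad \rhoinf=\frac{e^{-V}}{\int e^{-V}dx},\qquad
\norm{f}_{B^2}^2=\iint|f|^2\mm^{-1}dxdv .
$$
In \cite{Her}, H\'erau takes all derivatives of $V$ of order at least two to be bounded, so that $\kappa=\norm{\Hess V}_{L^\infty}$ is admissible. His confinement hypothesis is that
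\begin{equation}\label{spect}
-\gamma\D_v\cdot(\D_v+v)-\gamma\D_x\cdot(\D_x+\D_xV)\ \text{ has a spectral gap $\alpha>0$ in $B^2$.}
\end{equation}
As we check in Section \ref{notations}, this implies $\alpha\leq\gamma$ and, with $m=\alpha/\gamma$, the Poincar\'e inequality
\begin{equation}\label{poinc}
m\int\Big|\phi-\int\phi\rhoinf\,dx\Big|^2\rhoinf\,dx\leq\int|\D_x\phi|^2\rhoinf\,dx,\qquad\phi\in\cc_0^\infty(\R^d).
\end{equation}
The first assertion below is Theorem 1.1 of \cite{Her}, with an explicit constant in which neither $d$ nor the third derivatives of $V$ appear.

\begin{thm}\label{main}
Assume \eqref{hypV} and \eqref{spect}. For every $f_0\in B^2$ with $\iint f_0\,dxdv=1$ and every $t\geq0$, the solution of \eqref{LIB} satisfies
\begin{equation}\label{herau}
\norm{f(t)-\mm}_{B^2}\leq3\norm{f_0-\mm}_{B^2}\,e^{-\alpha^2t/A},\qquad A=6\gamma(5+2\gamma^2+2\kappa).
\end{equation}
More precisely, under \eqref{hypV}, whenever \eqref{poinc} holds with a constant $m>0$,
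\begin{equation}\label{sharp}
\norm{f(t)-\mm}_{B^2}\leq2\norm{f_0-\mm}_{B^2}\,e^{-t/(6\tau)},\qquad\tau=\frac{5m+2\gamma^2+2\kappa}{\gamma m}.
\end{equation}
\end{thm}

The entropy bound of \cite{Her} follows.

\begin{cor}\label{entropy}
If moreover $f_0\geq0$, then
$$
0\leq\iint f(t)\ln\frac{f(t)}{\mm}\,dxdv\leq3\norm{f_0}_{B^2}\norm{f_0-\mm}_{B^2}\,e^{-\alpha^2t/A}.
$$
\end{cor}

Several routes to such estimates are known. The first, that of \cite{Her}, adds a small corrector to the norm. Dolbeault, Mouhot and Schmeiser \cite{DMS09,DMS15} simplified it, and Fan, Li and Lu \cite{FLL} recently showed, for the Fokker--Planck equation, that it can give rates of optimal order. One builds the corrector from a resolvent, bounds it and its products with the transport operator on either side, and tunes a parameter so that the new norm is equivalent to the old one and has coercive dissipation. A second route uses Poincar\'e inequalities in space and time \cite{AAMN,CLW,LW,EGHLM}, which rest on solving a divergence equation on a time slab. In this way Lu and Wang \cite{LW} obtained for \eqref{LIB} a rate of the same order as in \eqref{sharp}. A third route, due to Eberle and L\"orler \cite{EL}, bounds from below the generator of two independent copies of the process, and concludes with Wei's quantitative Gearhart--Pr\"uss theorem \cite{Wei}.

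Here we write the equation as $\D_tu+Ku=0$ and prove only the stationary inequality $\norm{w}\leq N\norm{Kw}$, for $w$ of mean zero. This takes one integration by parts and the Bochner identity, an elliptic estimate of the kind that the other routes also need. Such an inequality controls time averages of the solution \cite{Cha,EL}, but in general it gives no decay, as the rotation of a circle shows. What closes the gap is the velocity reversal $R:v\mapsto-v$. It satisfies
$$
(Ru(t),u(t))=(Ru_0,u(2t)).
$$
The left-hand side is $\norm{u(t)}^2$ up to a term controlled by the dissipation. The right-hand side is \emph{linear} in $u(2t)$, so a bound on time averages is all that is needed. These few lines (Lemma \ref{reversal}) take the place of the modified norm, of the divergence equation, or of the doubled process and the Gearhart--Pr\"uss theorem.

That lemma is the only point we claim as new; we have not found it in the literature. Direct bounds on $K^{-1}$, for this equation among others, are due to Bernard, Fathi, Levitt and Stoltz \cite{BFLS}, who use Schur complements. Our test functions are those underlying the correctors of \cite{Her,DMS09,FLL}. The symmetry of $RK$ is the classical generalized detailed balance. It is used for instance in \cite{BFLS}, in \cite{HHS} to study small eigenvalues, and in \cite{DPBD} to pass from $H^1$ to $L^2$ decay. Deducing exponential decay from a bound on $\int\norm{u(t)}^2dt$ goes back to Datko \cite{Dat}. None of these works is invoked in the proof.

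\tableofcontents

\section{Notations and elementary identities}\label{notations}

The equation has real coefficients, so we may take all functions real. Let $\hh=L^2(\mm\,dxdv)$, with scalar product $(\cdot,\cdot)$ and norm $\norm{\cdot}$. For vectors and matrices, $\norm{\cdot}^2$ is summed over the entries. We set
$$
\Pi w(x)=\int w(x,v)\muinf(v)\,dv,\qquad w^\perp=w-\Pi w,\qquad Rw(x,v)=w(x,-v).
$$
Thus $\Pi$ is the orthogonal projector onto the functions of $x$ alone, $R$ is a self-adjoint isometry, and $R\Pi=\Pi R=\Pi$. The unknown $u=f/\mm-1$ satisfies $\norm{u}=\norm{f-\mm}_{B^2}$, $u_0\perp1$, and
$$
\D_tu+Ku=0,\qquad K=X_0+\gamma(\Id-\Pi),\qquad X_0=v\cdot\D_x-\D_xV\cdot\D_v .
$$

As in \cite{Her}, $K$ is the closure of this operator from $\cc_0^\infty(\R^{2d})$, and the solution is $u(t)=e^{-tK}u_0$. Let us recall why the semigroup exists. The flow of $X_0$ conserves $v^2/2+V(x)$, and is therefore complete because $V\geq-C(1+|x|^2)$. It preserves $\mm\,dxdv$, so it induces a unitary group on $\hh$. This group leaves $\cc_0^\infty$ invariant, which makes $\cc_0^\infty$ a core for its generator. The collision term is a bounded perturbation.

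If $\psi$ is smooth and $\psi,X_0\psi\in\hh$, then for all $w,w'\in D(K)$
\begin{align}
(Kw,\psi)&=(w,-X_0\psi+\gamma\psi^\perp),\label{ibp}\\
(Kw,w)&=\gamma\norm{w^\perp}^2,\label{diss}\\
(RKw,w')&=(Rw,Kw').\label{sym}
\end{align}
By closure it suffices to check this for $w,w'\in\cc_0^\infty$. Then \eqref{ibp} is an integration by parts. The other two are its cases $\psi=w$ and $\psi=Rw'$, since $X_0R=-RX_0$. The case $\psi=1$ shows that $e^{-tK}$ preserves $\hh_0=\{w\in\hh:\ w\perp1\}$.

Finally, in these variables \eqref{spect} says that
$$
\alpha\norm{w-(w,1)}^2\leq\gamma\big(\norm{\D_xw}^2+\norm{\D_vw}^2\big)
$$
for $w\in\cc_0^\infty$, hence by truncation for every smooth $w\in\hh$ with gradient in $\hh$. The choice $w=v_1$ gives $\alpha\leq\gamma$, and $w=\phi(x)$ gives \eqref{poinc} with $m=\alpha/\gamma$.

\section{A stationary estimate for operator $K$}

From now on we assume \eqref{hypV} and \eqref{poinc}.

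\begin{prop}\label{static}
For all $w\in D(K)\cap\hh_0$,
$$
\norm{w}\leq N\norm{Kw},\qquad N=\frac{4m+2\gamma^2+2\kappa}{\gamma m}.
$$
\end{prop}

We need the following standard properties of the Witten Laplacian $W=-\Delta_x+\D_xV\cdot\D_x$. They are proved at the end of the section.

\begin{lem}\label{witten}
The functions $W\phi$, $\phi\in\cc_0^\infty(\R^d)$, form a dense subspace of the functions of mean zero in $L^2(\rhoinf dx)$, and
$$
\norm{\D_x\phi}^2\leq\frac1m\norm{W\phi}^2,\qquad\norm{\Hess\phi}^2\leq\Big(1+\frac\kappa m\Big)\norm{W\phi}^2 .
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{static}]
Take $\phi\in\cc_0^\infty(\R^d)$ with $\norm{W\phi}\leq1$, and let $\psi=v\cdot\D_x\phi$. Then $\psi^\perp=\psi$ and
$$
-X_0\psi+\gamma\psi=W\phi+r,\qquad r=\gamma\,v\cdot\D_x\phi-\sum_{j,k}(v_jv_k-\delta_{jk})\,\D^2_{x_jx_k}\phi .
$$
Under $\muinf$, the functions $v_j$ and $v_j^2-1$ are centered and mutually orthogonal, with variances $1$ and $2$ respectively. Diagonalizing $\Hess\phi(x)$ at each fixed $x$ and using Lemma \ref{witten}, we find $\Pi r=0$ and
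$$
\norm{\psi}^2=\norm{\D_x\phi}^2\leq\frac1m,\qquad
\norm{r}^2=\gamma^2\norm{\D_x\phi}^2+2\norm{\Hess\phi}^2\leq c^2:=2+\frac{\gamma^2+2\kappa}{m}.
$$
By \eqref{ibp}, $(\Pi w,W\phi)=(Kw,\psi)-(w^\perp,r)$. As $\Pi w$ has mean zero, taking the supremum over $\phi$ gives
$$
\norm{\Pi w}\leq m^{-1/2}\norm{Kw}+c\norm{w^\perp}.
$$
Now $\norm{w}^2=\norm{\Pi w}^2+\norm{w^\perp}^2$, and $\gamma\norm{w^\perp}^2\leq\norm{Kw}\norm{w}$ by \eqref{diss}. Hence
$$
\norm{w}\leq m^{-1/2}\norm{Kw}+\sqrt{1+c^2}\,\norm{w^\perp}
\leq\Big(m^{-1/2}+\frac{1+c^2}{2\gamma}\Big)\norm{Kw}+\frac12\norm{w}.
$$
The result follows, since $2m^{-1/2}\leq1/\gamma+\gamma/m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{witten}]
For every smooth $g(x)$ we have $(W\phi,g)=(\D_x\phi,\D_xg)$. In particular $W\phi\perp1$, and \eqref{poinc} gives
$$
\norm{\D_x\phi}^2=(W\phi,\phi-(\phi,1))\leq m^{-1/2}\norm{W\phi}\norm{\D_x\phi},
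$$
which is the first bound. The second follows from it and from Bochner's identity: since $\D_xW\phi=W\D_x\phi+(\Hess V)\D_x\phi$,
$$
\norm{W\phi}^2=(\D_xW\phi,\D_x\phi)=\norm{\Hess\phi}^2+((\Hess V)\D_x\phi,\D_x\phi).
$$
For the density, let $g\in L^2(\rhoinf dx)$ be orthogonal to every $W\phi$. Then $Wg=0$ in the sense of distributions, so $g$ is smooth by local elliptic regularity. For $\chi\in\cc_0^\infty(\R^d)$,
$$
0=(g,W(\chi^2g))=\norm{\D_x(\chi g)}^2-\norm{g\,\D_x\chi}^2 .
$$
Take $\chi(x)=\chi_1(x/n)$, with $\chi_1=1$ near $0$, and let $n\to\infty$. The last term tends to $0$, so $g$ is constant.
\end{proof}

\section{Proof of the Theorem and remarks}

We now pass from the stationary estimate to the evolution.

\begin{lem}\label{reversal}
For all $u_0\in\hh_0$ and $T>0$,
$$
\norm{e^{-TK}u_0}^2\leq\frac{N+1/\gamma}{T}\,\norm{u_0}^2 .
$$
\end{lem}

\begin{proof}
By density we may suppose that $u_0\in D(K)\cap\hh_0$ and $\norm{u_0}=1$. Let $u(t)=e^{-tK}u_0$. By \eqref{diss}, $\frac{d}{dt}\norm{u}^2=-2\gamma\norm{u^\perp}^2$. Thus $\norm{u(t)}$ is nonincreasing and $2\int_0^T\norm{u^\perp}^2dt\leq1/\gamma$.

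By \eqref{sym}, the function $s\mapsto(Ru(t-s),u(t+s))$ has zero derivative on $[0,t]$, so
$$
(Ru(t),u(t))=(Ru_0,u(2t)).
$$
Since $R$ fixes $\Pi u$, we also have
$$
\norm{u}^2-(Ru,u)=\tfrac12\norm{u-Ru}^2=\tfrac12\norm{u^\perp-Ru^\perp}^2\leq2\norm{u^\perp}^2 .
$$
Add these two relations and integrate over $[0,T]$. With $w=\int_0^Tu(2t)\,dt$, we obtain
$$
T\norm{u(T)}^2\leq\int_0^T\norm{u(t)}^2dt\leq(Ru_0,w)+\frac1\gamma\leq\norm{w}+\frac1\gamma .
$$
Finally $w\in D(K)\cap\hh_0$, and $Kw=\frac12(u_0-u(2T))$ has norm at most $1$. So $\norm{w}\leq N$ by Proposition \ref{static}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $N+1/\gamma=\tau$, so $e^{-4\tau K}$ has norm at most $1/2$ on $\hh_0$. The semigroup is contractive and $\ln2\geq2/3$, whence
$$
\norm{u(t)}\leq2^{-\lfloor t/(4\tau)\rfloor}\norm{u_0}\leq2e^{-t/(6\tau)}\norm{u_0}.
$$
This is \eqref{sharp}. Under \eqref{spect} we take $m=\alpha/\gamma\leq1$. Then
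$$
\frac1{6\tau}\geq\frac{\alpha}{6(5+2\gamma^2+2\kappa)}=\frac{\alpha\gamma}{A}\geq\frac{\alpha^2}{A},
$$
which gives \eqref{herau}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entropy}]
We argue as in \cite{Her}. The function $f(t)$ remains a probability density, so the lower bound is Jensen's inequality. Since $\ln s\leq s-1$, the integral is at most $\norm{f(t)}_{B^2}^2-1=\norm{u(t)}^2$. Bound one factor $\norm{u(t)}$ by $\norm{u_0}\leq\norm{f_0}_{B^2}$, and the other by \eqref{herau}.
\end{proof}

We close with three comments.

\begin{rem}
The constant $A$ depends on the fixed parameter $\gamma$, as it does in \cite[Proposition 3.1]{Her}, and this is unavoidable. For $V=x^2/2$ one has $\alpha=\gamma$, $Kx_1=v_1$ and $Kv_1=-x_1+\gamma v_1$. The roots of $\lambda^2-\gamma\lambda+1$ are thus eigenvalues of $K$ on $\hh_0$, and for $\gamma\geq2$ the smaller one is at most $2/\gamma$. An estimate of the form \eqref{herau} then forces $A\geq\gamma^3/2$, which is the order of our constant.
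\end{rem}

\begin{rem}
The case $e^{-V}\notin L^1$ is also considered in \cite{Her}. Put $\rhoinf=e^{-V}$ and assume \eqref{poinc} without subtraction of the mean. Nonzero constants are no longer in $L^2(\rhoinf dx)$, so the functions $W\phi$ are dense in that whole space. The proof applies to $u=f/\mm$ with $\hh_0=\hh$, and gives $\norm{f(t)}_{B^2}\leq2\norm{f_0}_{B^2}\,e^{-t/(6\tau)}$.
\end{rem}

\begin{rem}
Little was used about the collision operator. It is symmetric, commutes with $R$, vanishes on functions of $x$, is bounded below by $\gamma(\Id-\Pi)$, and equals $\gamma$ on functions linear in $v$. The Fokker--Planck operator $\gamma(-\Delta_v+v\cdot\D_v)$ has the same properties, and the closure of the corresponding $K$ from $\cc_0^\infty$ is maximal accretive for smooth $V$ \cite{HelN}. Identity \eqref{diss} becomes $(Kw,w)\geq\gamma\norm{w^\perp}^2$, and the same proof gives \eqref{sharp} for the kinetic Fokker--Planck equation. For convex $V$ and $\gamma=\sqrt m$ the rate is $\sqrt m/42$, which is the optimal order found in \cite{CLW}.
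\end{rem}

\end{document}
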